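\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dVol}{dVol}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cyl}{\mathrm{cyl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Imagi's Uniqueness Theorem\\ for Gluing Calibrated Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Imagi proved that a calibrated submanifold of an annulus which is close to a smooth cone at both ends is close to that cone throughout, however long the annulus may be. We give a short proof, with the same power-law estimate. We apply the \L{}ojasiewicz--Simon inequality directly to the spherical slices, and bound their mean curvature by integrating by parts in the Jacobi equation for the dilation field. No growth lemma or epiperimetric inequality is needed, and the proof applies to all minimal submanifolds.

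\section{Introduction}
A gluing construction produces smooth solutions of a geometric equation near a singular solution, and one would like to know whether it produces all of them. Donaldson \cite{Donaldson} showed that it does for the instantons of Taubes \cite{Taubes}. Imagi \cite{Imagi} took up the question for the special Lagrangian desingularizations of Joyce \cite{Joyce}. One has to find a local model by blowing up, to classify such models, and to control the neck between the scale of the model and the original scale. Imagi's theorem deals with the neck. Informally, what we shall prove is the following.

\begin{thm}\label{informal}
Let $CX\subset\R^n$ be the cone over a compact minimal submanifold $X$ of $S^{n-1}$, and let $M$ be a properly embedded minimal submanifold of $\{s<|x|<1\}$. If $M$ is $C^1$-close to $CX$ on collars of the two boundary spheres, then it is $C^1$-close to $CX$ everywhere, uniformly in $s$.
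\end{thm}

\begin{rem}
The precise statement is Theorem \ref{main}, which allows a non-flat metric. Its calibrated case is the main result of \cite{Imagi}, namely Theorem 2.2 there. Nothing is assumed about the topology or volume of $M$ between the collars.
\end{rem}

We recall the earlier proofs. Let $E_j$ be the defect in the monotonicity formula on the $j$th of a geometric sequence of shells. It is easy to see that $\sum E_j$ is small, but the drift of $M$ away from $CX$ is controlled by $\sum\sqrt{E_j}$. Imagi follows Simon \cite{Simon}. He writes $M$ as a solution of a second-order evolution equation, uses a three-interval growth lemma to divide the neck into decaying, neutral and growing parts, and compares the neutral part with a gradient flow. Edelen \cite{Edelen} also adapts Simon's growth estimates in his treatment of conical regions of minimal hypersurfaces. Edelen, Spolaor and Velichkov \cite{ESV} propagate graphicality for almost-minimizing currents by another route: they construct competitors which give a symmetric log-epiperimetric inequality, and deduce decay or growth according to the sign of the energy.

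Our proof has three steps.
\begin{itemize}
\item[(i)] One first variation formula gives a volume bound, a small decreasing sequence $\Phi_j$ whose differences dominate $E_j$, and a bound for the weak distance from $M$ to $CX$ in terms of $\sum\sqrt{E_j}$. None of this requires $M$ to be a graph.
\item[(ii)] Where $M$ is a small graph, the Caccioppoli inequality for the normal part $x^\perp$ of the position vector bounds the mean curvature of the slices. The \L{}ojasiewicz--Simon inequality on $X$ then gives $|\Phi_j|^{2-2\theta}\le C(\Phi_{j-2}-\Phi_{j+2})$.
\item[(iii)] Hence $\sqrt{E_j}\le C\int_{\Phi_{j+2}}^{\Phi_{j-2}}|s|^{\theta-1}ds$, whatever the sign of $\Phi_j$. These integrals telescope, and induction on $j$ finishes the proof.
\end{itemize}
The main saving is in (ii). To compare $M$ with a gradient flow one needs its second radial derivative to be smaller than its first, and this is what the growth lemma is for. We only need the second to be bounded on average by \emph{some} multiple of the first, and this holds on every graphical shell. So the neck is never divided into cases, and no spectral decomposition, competitor or rate of decay appears.

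Most of the ingredients are known. The one deep result we quote is Simon's gradient inequality on the compact manifold $X$, which also underlies \cite{Imagi}. The scheme of a discrete \L{}ojasiewicz inequality followed by an induction is due to Colding and Minicozzi \cite{CM1,CM2} for mean curvature flow; see also Gianniotis and Haslhofer \cite[Lemma A.1]{GH} for sequences which change sign. Discrete inequalities for density ratios are used by Sz\'ekelyhidi \cite{Sz} and Li \cite{Li} for certain cones with singular links. The telescoping goes back to \L{}ojasiewicz; Fang and Han \cite{FH} combine it, for flows, with a test-function estimate like that in (i). The equation for $x^\perp$ is classical, and the proof of the regularity statement below is White's \cite{White}. What we add is the direct derivation in (ii) and the resulting short argument.

The sections are arranged as follows.
\begin{itemize}
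\item \S\ref{statement} gives the precise statement and compares it with Imagi's.
\item \S\ref{monotonicity} contains step (i).
\item \S\ref{inequality} contains step (ii).
\item \S\ref{completion} contains step (iii).
\end{itemize}

\section{Statement of Main Result}\label{statement}
Metrics and submanifolds are smooth, and submanifolds are embedded and without boundary. We keep the notation of \cite{Imagi}. Thus $g'$ is the Euclidean metric on $\R^n$, $r=|x|$, $B(\rho)=\{r<\rho\}$, and $(0,\infty)\times S^{n-1}$ is identified with $\R^n\setminus\{0\}$. Norms, volumes, projections and curvatures are Euclidean unless we say otherwise. For an interval $I\subset(0,\infty)$ and a normal vector field $\nu$ on $I\times X\subset CX$, put
\begin{gather*}
G_\cyl(\nu)=\Bigl\{\frac{r\,(ry+\nu(ry))}{\sqrt{r^2+|\nu(ry)|^2}}\Bigm| r\in I,\ y\in X\Bigr\},\\
\|\nu\|_{C^1_\cyl}=\sup\bigl(|\nu|/r+|D\nu|\bigr).
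\end{gather*}

\begin{thm}\label{main}
Let $X$ be a compact minimal $(m-1)$-dimensional submanifold of $S^{n-1}$, and let $0<l<1$. There are $\ep_0,C_0,c_0>0$, depending only on $l,m,n,X$, with the following property. Suppose that $0<\ep<\ep_0$ and that:
\begin{itemize}
\item[\rm(H1)] $0<a_0<b_0<a_1<b_1$ and $a_0/b_0=a_1/b_1=l$;
\item[\rm(H2)] $g$ is a metric on $B(b_1)$ with $|g-g'|\le\ep$, $b_1|Dg|\le\ep$ and $b_1^2|D^2g|\le1$;
\item[\rm(H3)] $M$ is an $m$-dimensional $g$-minimal submanifold of $(a_0,b_1)\times S^{n-1}$, closed as a subset;
\item[\rm(H4)] for $i=0,1$ we have $M\cap((a_i,b_i)\times S^{n-1})=G_\cyl(\nu_i)$, where $\nu_i$ is a normal vector field on $(a_i,b_i)\times X$ with $\|\nu_i\|_{C^1_\cyl}\le\ep$.
\end{itemize}
Then $M=G_\cyl(\nu)$ for a normal vector field $\nu$ on $(a_0,b_1)\times X$ with
\[\|\nu\|_{C^1_\cyl}\le C_0\ep^{c_0}.\]
\end{thm}

\begin{rem}
In \cite[Theorem 2.2]{Imagi}, $CX$ is calibrated by a parallel form $\phi'$, and $M$ by a calibration $\phi$ of $(B(b_1),g)$ with $(1+\log(b_1/a_0))\sup|\phi-\phi'|\le\ep$. Calibrated submanifolds are minimal \cite{HL}, and so are links of minimal cones. Hence Theorem \ref{main} applies, and the condition on $\phi-\phi'$ is not needed.
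\end{rem}

\begin{rem}
In \cite{Imagi} the bounds on $g$ are written without the factors $b_1$ and $b_1^2$. They imply (H2) when $b_1\le1$, as in gluing problems. For large $b_1$ they must be read in the scale-invariant sense (H2), as they are when Lemma 3.6 of that paper is applied after rescaling. Otherwise the statement would be false, as the following example shows.

Let $\phi=\phi'$ be the K\"ahler form of $\mathbb C^2$, and let $M$ be the graph of $h(\xi)=(\xi-1)\chi(\delta\log|\xi-1|)$, where $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Then $|\bar\partial h|=O(\delta)$. Define $J$ at $(\xi,\xi')$ to be the positive quarter-turn on $T_{(\xi,h(\xi))}M$ and on its $\phi$-orthogonal complement. The metric $g=\phi(\cdot,J\cdot)$ is $O(\delta)$-close to $g'$, and $\phi$ calibrates $M$ with respect to $g$. A large dilation makes $Dg$ and $D^2g$ as small as we please. Yet $M$ agrees with $\mathbb C\times\{0\}$ at both ends and has slope $1$ at a point in between.
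\end{rem}

\section{A Monotonicity Formula}\label{monotonicity}
From now on we assume (H1)--(H4). Constants $C$ depend only on $l,m,n,X$, and $\ep$ is small in terms of the same data.

We begin by choosing coordinates. Put $\la=l^{1/10}$ and $\tau=-\log\la$, and define $t$ by $r=\la^t$. Thus $t$ increases inwards, and each collar in (H4) has $t$-length $10$. We say that $M$ is a \emph{graph over} an interval $I$ if $M\cap\{t\in I\}=G_\cyl(\nu)$. By the norms of the graph we mean those of $u=\nu/r$ on the product $I\times X$. The $C^1$ norm is equivalent to $\|\nu\|_{C^1_\cyl}$.

The theorem is invariant under dilations, so we take $b_1=\la^{-1}$. Write $a_0=\la^{t_*}$ and $T=\lfloor t_*\rfloor-1$. Next we push $M$ and $g$ forward by the linear map $L=g(0)^{1/2}$, so that $g(0)=g'$. As maps of the cylinder $\R\times S^{n-1}$, both $L$ and $L^{-1}$ are $C\ep$-close to the identity in $C^2$. They therefore take a graph of small $C^1$ norm $\eta$ to one of $C^1$ norm at most $C(\eta+\ep)$, once the interval is shortened by $C\ep$ at each end. We now have:
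\begin{itemize}
\item[(N1)] $|g-g'|\le C\ep r$, $|Dg|\le C\ep$ and $|D^2g|\le C$ on $\{r\le1\}$;
\item[(N2)] $M$ is $g$-minimal and properly embedded near $\{0\le t\le T\}$, and is a graph of $C^1$ norm at most $C\ep$ over $[0,5]$ and over $[T-5,T]$.
\end{itemize}
It suffices to find a constant $c_0\in(0,1)$ such that
\begin{equation}\label{goal}
M\text{ is a graph over $[1,T-1]$ of $C^1$ norm at most }C\ep^{c_0}.
\end{equation}
Indeed, undoing $L$ then gives the conclusion over $[2,T-2]$, and the two collars overlap this interval and cover the rest.

On any $m$-dimensional submanifold of $\R^n\setminus\{0\}$, split the position vector into tangent and normal parts, $x=x^\top+x^\perp$, and put
\[w=x^\perp/r,\qquad d\mu=r^{-m}\dVol.\]
Both are invariant under dilations, and $|\nabla r|^2=1-|w|^2$. We claim that every $f\in C^1_c(\{0<t<T\})$ satisfies
\begin{equation}\label{first variation}
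\Bigl|\int_M\bigl(x^\top\!\cdot Df+mf|w|^2\bigr)d\mu\Bigr|
\le C\ep\int_M\bigl(|f|+r|Df|\bigr)\,r\,d\mu.
\end{equation}
Indeed, the integral on the left is $\int_M\dv_MV\dVol$ for $V=fx/r^m$. The same integral formed with $g$ vanishes by minimality, and the two integrands differ by at most $C(|g-g'||DV|+|Dg||V|)$. So \eqref{first variation} follows from (N1).

For integers $0\le j\le T-1$ put
\begin{gather*}
M_j=M\cap\{j\le t<j+1\},\\
E_j=\int_{M_j}|w|^2d\mu,\qquad
\Theta_j=\frac1\tau\int_{M_j}(1-|w|^2)\,d\mu.
\end{gather*}
For the cone itself these would be $E_j=0$ and $\Theta_j=\Vol X$.

\begin{prop}\label{monotone}
We have $\mu(M_j)\le C$ and $\sum_jE_j\le C\ep$. Moreover, there is a constant $C_1$ such that the numbers $\Phi_j=\Theta_j-\Vol X+C_1\ep\la^j$ satisfy $|\Phi_j|\le C\ep$ and
\begin{equation}\label{drop}
\Phi_a-\Phi_b\ge\ep\la^a+\sum_{a<j<b}E_j\qquad(0\le a<b\le T-1).
\end{equation}
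\end{prop}
\begin{proof}
Let $K=\max_j\mu(M_j)$, which is finite by properness. Let $f=f(t)$ rise linearly from $0$ to $1$ on $[a,a+1]$, equal $1$ on $[a+1,b]$, fall linearly to $0$ on $[b,b+1]$, and vanish elsewhere. Then $x^\top\!\cdot Df=-\tau^{-1}f'(t)|\nabla r|^2$. We may use $f$ in \eqref{first variation} by approximation, since $\nabla r=0$ almost everywhere on each level set of $r$. As $\sum_{j\ge a}\la^j\le C\la^a$, we get
\begin{equation}\label{flux}
\Bigl|\Theta_a-\Theta_b-m\int_Mf|w|^2d\mu\Bigr|\le C\ep K\la^a.
\end{equation}
By (N2), $E_j+|\Theta_j-\Vol X|\le C\ep$ for $j=0$ and $j=T-1$. Taking $(a,b)=(0,T-1)$ and then $(a,b)=(0,j)$, we find
\[\sum_jE_j\le C\ep(1+K),\qquad |\Theta_j-\Vol X|\le C\ep(1+K)\quad\text{for all }j.\]
But $\mu(M_j)=\tau\Theta_j+E_j$. Hence $K\le C+C\ep K$, and so $K\le C$. Finally, \eqref{drop} follows from \eqref{flux} for large $C_1$, because $\la^a-\la^b\ge(1-\la)\la^a$.
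\end{proof}

The same formula controls the drift of $M$. Put $U=\{-2<t<3\}$ and
\[D_j=\ep+\sum_{i=0}^{j+2}\sqrt{E_i}\qquad(2\le j\le T-3).\]

\begin{prop}\label{drift}
For $2\le j\le T-3$ and $f\in C^1_c(U)$ we have
\[\Bigl|\int_{\la^{-j}M}f\,d\mu-\int_{CX}f\,d\mu\Bigr|\le C\|f\|_{C^1}D_j.\]
\end{prop}
\begin{proof}
For $s\in[2,j]$ put $f_s(x)=f(\la^{-s}x)$ and $F(s)=\int_Mf_s\,d\mu=\int_{\la^{-s}M}f\,d\mu$. Then $F'(s)=\tau\int_M(x^\top+rw)\cdot Df_s\,d\mu$. By \eqref{first variation} and $|w|\le1$,
\[|F'(s)|\le C\|f\|_{C^1}\int_{M\cap\{s-2<t<s+3\}}(|w|+\ep r)\,d\mu.\]
Since $\mu(M_i)\le C$, we have $\int_{M_i}(|w|+\ep r)\,d\mu\le C(\sqrt{E_i}+\ep\la^i)$. Integrating in $s$ gives $|F(j)-F(2)|\le C\|f\|_{C^1}D_j$. By (N2), $F(2)$ differs from $\int_{CX}f\,d\mu$ by at most $C\ep\|f\|_{C^1}$.
\end{proof}

To pass from measures to graphs we use the smooth case of Allard's theorem \cite{Allard}. Since our metrics are only bounded in $C^2$, we recall White's proof \cite{White}.

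\begin{prop}[Allard]\label{allard}
Let $g_k$ be metrics on $U$ which are bounded in $C^2$ and tend to $g'$ in $C^1$. Let $N_k$ be properly embedded $m$-dimensional $g_k$-minimal submanifolds of $U$ with $\int_{N_k}f\,d\mu\to\int_{CX}f\,d\mu$ for all $f\in C^1_c(U)$. Then $N_k$ is a graph over $[-1,2]$ for large $k$, and its $C^{2,1/2}$ norm tends to $0$.
\end{prop}
\begin{proof}
Suppose first that the second fundamental forms $A_k$ are locally uniformly bounded. Then $N_k$ is locally a union of $C^2$-bounded graphs over discs of uniform size. These solve uniformly elliptic systems $a^{ij}\partial_i\partial_jv=b$ with scalar $a^{ij}$ and with $a^{ij},b$ uniformly Lipschitz. By the Schauder estimates they are precompact in $C^{2,1/2}$. Convergence of the measures forces every limit sheet to lie in $CX$, with exactly one sheet through each point. This is the assertion.

Otherwise, along a subsequence, there are $p\in U$ and $\rho_k\to0$ such that the maximum of $(\rho_k-|x-p|)|A_k(x)|$ on $N_k$ tends to infinity. Let it be attained at $p_k$. Then $N_k'=|A_k(p_k)|(N_k-p_k)$ has $|A|=1$ at $0$, and $|A|\le2$ on balls exhausting $\R^n$. Apply the usual monotonicity formula to $N_k$ at $p_k$, using the constant metric $g_k(p_k)$; its error factor tends to $1$ because $Dg_k\to0$. Since $CX$ has density at most $1$ at $p$, we obtain
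\[\limsup_{k\to\infty}\Vol(N_k'\cap B(R))\le\omega_mR^m\qquad\text{for all }R>0,\]
where $\omega_m$ is the volume of the unit $m$-ball. By the Schauder estimates again, a subsequence of $N_k'$ converges locally in $C^2$ to a properly immersed minimal submanifold with these volume bounds and with $|A|=1$ at $0$. Equality holds in its monotonicity formula at $0$. So it is a cone which is smooth at its vertex, hence a plane. This is a contradiction.
\end{proof}

\section{Simon's Inequality}\label{inequality}
For a submanifold $\Sigma$ of $S^{n-1}$, let $H_\Sigma$ be its mean curvature vector in $S^{n-1}$.

\begin{prop}[Simon {\cite[Theorem 3]{Simon}}]\label{LS}
There are $\sigma,C>0$ and $\theta\in(0,\frac12)$, depending only on $X$, such that the following holds. If $v$ is a normal vector field on $X$ in $S^{n-1}$ with $\|v\|_{C^{2,1/2}}\le\sigma$, and $\Sigma=\{(y+v(y))/\sqrt{1+|v(y)|^2}\mid y\in X\}$, then
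\[|\Vol\Sigma-\Vol X|^{2-2\theta}\le C\int_\Sigma|H_\Sigma|^2.\]
\end{prop}

This is the gradient inequality for the functional $v\mapsto\Vol\Sigma$ at its critical point $0$. The integrand is elliptic and analytic in $(v,Dv)$, and the $L^2$ gradient is bounded pointwise by $C|H_\Sigma|$. For $m=1$ the inequality is trivial.

We fix $\theta$ and $\sigma$. Decreasing $\sigma$, we may assume that these $\Sigma$ lie in a fixed small tubular neighbourhood of $X$, and that $|w|\le\frac12$ on every graph of $C^1$ norm at most $\sigma$. Call an integer $j\in[2,T-3]$ \emph{good} if $M$ is a graph over $[j-1,j+2]$ of $C^{2,1/2}$ norm at most $\sigma$.

\begin{lem}\label{key}
If $j$ is good, then $|\Phi_j|^{2-2\theta}\le C(\Phi_{j-2}-\Phi_{j+2})$.
\end{lem}
\begin{proof}
Put $d=\Phi_{j-2}-\Phi_{j+2}\in(0,1]$ and $N=\la^{-j}M\cap\{-1<t<2\}$. Let $A$ be the second fundamental form of $N$, let $H$ be its trace, and write $z=x^\perp$. Since $j$ is good, $|A|\le C$. By (N1), $N$ is minimal for a metric within $C\ep\la^j$ of $g'$ in $C^1$, so $|H|\le C\ep\la^j(1+|A|)\le C\ep\la^j$. Thus \eqref{drop} gives
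\begin{equation}\label{L2}
\int_N\bigl(|z|^2+|H|^2\bigr)\le C(E_{j-1}+E_j+E_{j+1}+\ep\la^j)\le Cd.
\end{equation}

We first estimate the normal covariant derivative $\nabla z$. Let $e_1,\dots,e_m$ be an orthonormal frame of $N$, and write $A_{ik}=A(e_i,e_k)$. The normal and tangent parts of $D_{e_i}x=e_i$ are
\begin{equation}\label{derivative}
\nabla_iz=-A(e_i,x^\top),\qquad \nabla_ix^\top=e_i+\sum_k\langle A_{ik},z\rangle e_k.
\end{equation}
With the Codazzi equation they give
\[-\Delta z=\nabla_{x^\top}H+H+\sum_{i,k}\langle A_{ik},z\rangle A_{ik}.\]
Fix a cut-off function $\zeta(t)$ with values in $[0,1]$, compactly supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Pair the equation with $\zeta^2z$, and integrate the terms $\Delta z$ and $\nabla_{x^\top}H$ by parts. Since $|A|$ and $|\dv x^\top|$ are bounded,
\[\int_N\zeta^2|\nabla z|^2\le C\int_N\Bigl(\zeta|\nabla z|\,(|z|+|H|)+|z|^2+|H|^2\Bigr).\]
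By Young's inequality and \eqref{L2},
\begin{equation}\label{caccioppoli}
\int_N\zeta^2|\nabla z|^2\le Cd.
\end{equation}

Now consider the slices $S_s=N\cap\{t=s\}$ and $\Sigma_s=\la^{-s}S_s\subset S^{n-1}$ for $0\le s\le1$. A unit normal to $S_s$ in $N$ is $e=x^\top/|x^\top|$. The mean curvature vector of $S_s$ in $\R^n$ is therefore $H-A(e,e)+\kappa e$ for a function $\kappa$, and $|\kappa|\le C$ because $j$ is good. The mean curvature vector in the sphere is the part of this orthogonal to $x$. The part of $e$ orthogonal to $x$ has length $|w|$, and $|A(e,e)|\le|\nabla z|/|x^\top|$ by \eqref{derivative}. Hence, at corresponding points,
\begin{equation}\label{slice}
|H_{\Sigma_s}|\le C\bigl(|H|+|\nabla z|+|z|\bigr).
\end{equation}
Put $W=\int_0^1\Vol\Sigma_s\,ds$. We use Jensen's inequality and Proposition \ref{LS}, and then the coarea formula with \eqref{L2}, \eqref{caccioppoli} and \eqref{slice}, to get
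\[|W-\Vol X|^{2-2\theta}\le C\int_0^1\!\int_{\Sigma_s}|H_{\Sigma_s}|^2\,ds\le Cd.\]
The coarea formula also gives $W=\tau^{-1}\int_{M_j}\sqrt{1-|w|^2}\,d\mu$, so that $|W-\Theta_j|\le E_j/\tau$. By \eqref{drop}, then, $|\Phi_j|\le|W-\Vol X|+Cd$. The lemma follows, as $d^{2-2\theta}\le d$.
\end{proof}

\section{Completion of the Proof}\label{completion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $j$ be good. The interval $I_j=(\Phi_{j+2},\Phi_{j-2})$ contains $\Phi_j$, and its length $d$ satisfies $E_j\le d\le1$ by Proposition \ref{monotone}. For $s\in I_j$ we have $|s|\le|\Phi_j|+d$, so Lemma \ref{key} gives $|s|^{1-\theta}\le C\sqrt d$. Therefore
\[\sqrt{E_j}\le\sqrt d\le C\int_{I_j}|s|^{\theta-1}ds.\]
The sequence $\Phi_j$ is decreasing and lies in $[-C\ep,C\ep]$, so no point belongs to more than four of the intervals $I_j$. Summing, we obtain
\begin{equation}\label{sum}
\sum_{j\text{ good}}\sqrt{E_j}\le C\int_{-C\ep}^{C\ep}|s|^{\theta-1}ds\le C\ep^\theta.
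\end{equation}

Next, there is a constant $\delta>0$ such that $j$ is good whenever $D_j\le\delta$. If not, take a sequence of counterexamples $(\ep,g,M,j)$ with $D_j\to0$, and hence $\ep\to0$. By (N1) and Proposition \ref{drift}, the metrics $g(\la^jx)$ and the submanifolds $\la^{-j}M\cap U$ satisfy the hypotheses of Proposition \ref{allard}. So $j$ is eventually good, a contradiction.

We now show by induction that every $j\in[2,T-3]$ is good. Suppose that all $i$ with $2\le i<j$ are good; for $j=2$ this is vacuous. Then \eqref{sum} accounts for all the terms $\sqrt{E_i}$ in $D_j$ except those with $i=0,1,j,j+1,j+2$. Each of these five is at most $C\sqrt\ep$ by Proposition \ref{monotone}. Thus
\begin{equation}\label{D}
D_j\le C\ep^\theta,
\end{equation}
with $C$ independent of $j$. If $\ep_0$ is small, then $D_j\le\delta$ and $j$ is good.

So $M$ is a graph over $[1,T-1]$, given by a section $u$ with $\|u\|_{C^2}\le C$, and \eqref{D} holds for every $j$. It remains to estimate $u$. Fix a non-negative $f\in C^1_c(U)$ which vanishes on $CX$, and which equals the squared spherical distance from $x/r$ to $X$ whenever $-1\le t\le2$ and $x/r$ lies in the tubular neighbourhood of \S\ref{inequality}. On the graph this distance is $\arctan|u|$. Hence Proposition \ref{drift} and \eqref{D} give
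\[\int_{[j-1,j+2]\times X}|u|^2\le C\ep^\theta\qquad(2\le j\le T-3).\]
On each of these $m$-dimensional cylinders we have the interpolation inequality
\[\|u\|_{C^1}\le C\bigl(\rho\|u\|_{C^2}+\rho^{-1-m/2}\|u\|_{L^2}\bigr)\qquad(0<\rho\le1).\]
Taking $\rho=\ep^{\theta/(m+4)}$ gives \eqref{goal} with $c_0=\theta/(m+4)$, and the theorem is proved.
\end{proof}

\end{document}
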